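\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\title{Nonspherical static solutions with finite mass\\ to the Euler--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a self-gravitating polytropic gas at rest in $\R^3$, with adiabatic exponent $\gamma>6/5$, assuming only that its density is continuous and its mass is finite. We show that Lichtenstein's theorem on the spherical symmetry of static stars holds in this class if and only if $\gamma\geq 4/3$. For $6/5<\gamma<4/3$ there are classical solutions without any symmetry. In fact, every finite nonnegative measure is a weak limit of solutions. These solutions are locally finite unions of infinitely many stars. They are obtained by iterating a Lyapunov--Schmidt construction in which taut chains of small stars are held at their ends by chains of still smaller ones.
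\end{abstract}

\section{Introduction}

This paper is concerned with the symmetry of solutions to the static Euler--Poisson system
\begin{equation}\label{eq:problem}
\begin{cases}
\nabla P(\rho)=\rho\,\nabla U,\qquad U=G[\rho],\\
\rho\in C(\R^3)\cap L^1(\R^3),\quad \rho\geq0,\quad \rho\not\equiv0,
\end{cases}
\end{equation}
where $\gamma>\frac65$ and
\[
P(\rho):=\frac{\gamma-1}{\gamma}\,\rho^\gamma,\qquad G[\mu](x):=\int_{\R^3}\frac{\dd\mu(y)}{4\pi|x-y|}.
\]
The physical constants have been fixed by a dilation. Since $\rho$ is locally bounded and integrable, $U$ is of class $C^1$. So a distributional solution has $P(\rho)\in C^1$ and satisfies the equation at every point. We write $p:=\frac1{\gamma-1}$ for the polytropic index.

Problem \eqref{eq:problem} says that the pressure of a gas of density $\rho$ balances its own weight, and it is the basic model of stellar structure \cite{ch}. Its solutions are also stationary states of the Keller--Segel equation $\partial_t\rho=\Delta P(\rho)-\operatorname{div}(\rho\nabla U)$. The radially nonincreasing solutions are the \emph{Lane--Emden stars}, which have compact support because $\gamma>\frac65$.

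A classical principle, going back to Lichtenstein and Carleman \cite{li,ca}, asserts that a self-gravitating fluid at rest is spherical. See \cite{lin,gnn} for reflection arguments and \cite{ma} for the relativistic version. The most general result for \eqref{eq:problem} that we know is due to Carrillo, Hittmeir, Volzone and Yao \cite{chvy}: every \emph{bounded} solution is radially nonincreasing about some point, whether or not its support is assumed compact or connected. Each of these theorems restricts the fluid at infinity, through its extent, its potential or its density. Fluids of infinite extent are a classical subject \cite{he,ms}, and the natural condition for them is that the mass be finite. As far as we know, it had not been decided whether this condition alone forces spherical symmetry.

We answer this question for every $\gamma>\frac65$. There are two regimes, separated by the Chandrasekhar exponent:
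\begin{enumerate}
\item In the \emph{soft range} $\frac65<\gamma<\frac43$, that is, $3<p<5$, solutions may approximate any distribution of mass.
\item In the \emph{stiff range} $\gamma\geq\frac43$, every solution is a Lane--Emden star.
\end{enumerate}

To state the results, we call a solution $\rho$ a \emph{cluster} if $\rho\in C^3(\R^3)$ and $\rho=\sum_{i=1}^\infty\rho_i$, where the $\rho_i\not\equiv0$ are supported in pairwise disjoint closed balls, only finitely many of which meet any bounded set. A cluster is never spherically symmetric: a sphere on which $\rho>0$ lies in one of the balls, and two of the balls cannot contain the same center. For a finite signed measure $\mu$ on $\R^3$ we set
\[
\|\mu\|_*:=\sup\Big\{\int\psi\dd\mu:\ |\psi|\leq1,\ \operatorname{Lip}(\psi)\leq1\Big\}.
\]
On nonnegative measures, this norm metrizes weak convergence against bounded continuous functions. Our main result is the following.

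\begin{theorem}\label{main1}
Let $\frac65<\gamma<\frac43$. For every finite nonnegative Borel measure $\mu\neq0$ on $\R^3$ and every $\eps>0$, problem \eqref{eq:problem} has a cluster solution $\rho$ such that
\[
\int_{\R^3}\rho=\mu(\R^3)\qquad\text{and}\qquad\|\rho-\mu\|_*<\eps.
\]
\end{theorem}

In particular, no part of the symmetry survives.

\begin{corollary}\label{cor}
Let $\frac65<\gamma<\frac43$. For every $M>0$, problem \eqref{eq:problem} has a solution of mass $M$ that is not invariant under any isometry of $\R^3$ other than the identity.
\end{corollary}

Several bodies can be kept apart by rotation \cite{cdd}, and elastic bodies of suitable shapes can be at rest \cite{as}. An infinite periodic row of equal masses is at rest by symmetry, as in the space-times of Myers and of Korotkin and Nicolai \cite{my,kn}, but its mass is infinite. On the other hand, finitely many bounded bodies at rest cannot be separated by a plane \cite{bs}. Theorem~\ref{main1} involves no rotation, no elastic stress and no external field.

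Symmetry fails even arbitrarily close to the spherical solutions.

\begin{theorem}\label{main2}
Let $\frac65<\gamma<\frac43$. Every Lane--Emden star is a limit in $L^1(\R^3)$ of cluster solutions to \eqref{eq:problem}.
\end{theorem}

Our last result shows that the exponent $\frac43$ is sharp. It follows from \cite{chvy} and an a priori bound.

\begin{theorem}\label{main3}
Let $\gamma>\frac65$ and let $\rho$ solve \eqref{eq:problem}. If $\gamma\geq\frac43$, or if $\int_{\R^3}\rho^\gamma<\infty$, then $\rho$ is a Lane--Emden star.
\end{theorem}

\begin{remarks}\hspace{1em}
\begin{itemize}
\item[$(a)$] For the Newtonian kernel in $\R^3$, the boundedness hypothesis in \cite{chvy} can therefore be replaced by continuity in the stiff range, and cannot in the soft one.
\item[$(b)$] By \cite{chvy} and Theorem~\ref{main3}, every nonspherical solution has unbounded density and infinite internal energy. In our examples this is due to very light and very dense stars that lie far away.
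\item[$(c)$] In the $i$-th ball we have $\rho=(U-c_i)_+^p$, and the constant $c_i$ depends on the star. Thus $U$ need not solve an autonomous semilinear equation.
\end{itemize}
\end{remarks}

Let us describe the construction. A straight chain of point masses with spacing $d$ and mass $q$ per unit length carries a tension of order $q^2\log\frac1d$. As $d\to0$, it therefore resists any bounded external field with a vanishing deformation, provided that its ends are held. In the soft range a star of mass $qd$ has radius $o(d^2)$, so a Lyapunov--Schmidt argument turns the point masses into stars. It also leaves room to hold the stars near the ends by long, thin distributions of fictitious matter of negligible mass, which we call beams. The beams are then replaced by new chains, whose ends are held by beams lying farther away, and so on. In the limit no fictitious matter remains.

The reduction around a Lane--Emden star follows Flucher and Wei \cite{fw} and Campos, del Pino and Dolbeault \cite{cdd}. We remove cokernels by unique continuation, as is customary in transversality arguments \cite{uh}. Pushing a defect to infinity in infinitely many steps is a familiar scheme from Runge-type constructions, see for instance \cite{na}.

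The following case is not covered by our results.

\begin{question}
For $1<\gamma\leq\frac65$ there are no compactly supported Lane--Emden stars. Does \eqref{eq:problem} have a nonspherical solution for some such $\gamma$?
\end{question}

Section~\ref{sec:prelim} introduces stars, beams and chains. The inductive step is carried out in Section~\ref{sec:step}, and Theorems~\ref{main1} and~\ref{main2} and Corollary~\ref{cor} are derived from it in Section~\ref{sec:existence}. Section~\ref{sec:rigid} contains the proof of Theorem~\ref{main3}. Two lemmas from Section~\ref{sec:prelim} are proved in the appendices. Except in Section~\ref{sec:rigid}, we assume that $3<p<5$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The linearization at a Lane--Emden star}

Take a positive radial solution of $-\Delta u=u^p$ in a ball $\{|y|<r_0\}$ that vanishes on the boundary, scaled so that $-r_0u'(r_0)=1$. Set $W:=1+u$ in this ball and $W:=r_0/|y|$ outside. Then
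\[
W=G[\rho_*],\qquad \rho_*:=(W-1)_+^p,\qquad M_*:=\int\rho_*=4\pi r_0.
\]
If $\rho$ solves \eqref{eq:problem} and $R>0$, then
\begin{equation}\label{eq:scaling}
R^{-\frac{2p}{p-1}}\rho\Big(\frac{\cdot}{R}\Big)\quad\text{solves \eqref{eq:problem} and has mass}\quad R^{\frac{p-3}{p-1}}\int\rho.
\end{equation}
Up to translation, all Lane--Emden stars arise from $\rho_*$ in this way.

Let $\B:=\{|y|\leq2r_0\}$, so that $W=\frac12$ on $\partial\B$. We define $\mathscr L:C(\B)\to C(\B)$ and $\Pi:C(\B)\to\R^3$ by
\[
\mathscr L\phi:=\phi-G\big[p(W-1)_+^{p-1}\phi\big],\qquad \Pi k:=-\frac1{M_*}\int k\,\nabla\rho_*.
\]
As $\rho_*$ is radial, an integration by parts and the mean value property give
\begin{equation}\label{eq:mean}
\Pi k=\nabla k(0)\qquad\text{if $k$ is harmonic in $\B$.}
\end{equation}
The next lemma is a form of the known nondegeneracy of $W$, see \cite{fw,cdd}. A proof is given in Appendix~\ref{app:A}.

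\begin{lemma}\label{lem:star}
The kernel of $\mathscr L$ is spanned by $\partial_1W,\partial_2W,\partial_3W$. There is a bounded linear operator $\mathscr R$ on $C(\B)$ such that $\mathscr L\mathscr Rk=k$ whenever $\Pi k=0$.
\end{lemma}

\subsection{Beams}

A line or a segment is \emph{horizontal} if $x_3$ is constant on it, and this constant is its \emph{height}. We write $\lambda_\sigma$ for the length measure on a segment $\sigma$.

A \emph{frame} is a system of Cartesian coordinates $(s,y)\in\R\times\R^2$ whose $s$-axis is horizontal. Given a frame, we identify each point $(a,b,y)$ of $\Sigma:=\{a<b\}\times\R^2$ with the segment $[a,b]\times\{y\}$. For $\nu\in C_c^\infty(\Sigma)$, the measure $m_\nu:=\int_\Sigma\lambda_\sigma\,\nu(\sigma)\dd\sigma$ has the smooth, compactly supported density
\[
m_\nu(s,y)=\iint_{a<s<b}\nu(a,b,y)\dd a\dd b.
\]
If $\nu\geq0$ and $\nu\not\equiv0$, we call $m_\nu$ a \emph{beam}, and the elements of $\supp\nu$ are \emph{its segments}. Their union is $\supp m_\nu$.

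Set $K_t:=\{x\in\R^3:|x|\leq t\}$, which is empty if $t<0$.

\begin{definition}\label{def:adm}
Let $t<t'$. A horizontal segment $\sigma$ is \emph{$(t,t')$-admissible} if
\begin{itemize}
\item $\sigma\cap K_t=\emptyset$, and
\item for each $z\in\sigma$ at distance at most $1$ from an endpoint, the two horizontal lines through $z$ that make an angle $\frac\pi4$ with $\sigma$ do not meet $K_{t'}$.
\end{itemize}
A beam is $(t,t')$-admissible if all of its segments are.
\end{definition}

This is an open condition on $\sigma$. Moreover, if a horizontal line does not meet $K_t$ and $z$ is one of its points, then every segment of this line that contains all points at distance at most $L$ from $z$ is $(t,t')$-admissible, as soon as $L>1+\sqrt2\,(|t'|+|z|)$.

Beams will also be used to remove cokernels, by means of the following lemma.

\begin{lemma}\label{lem:controls}
Let $D$ be a finite union of closed balls and let $V\in C(D)$, extended by zero. Fix a frame and a nonempty open set $O\subset\Sigma$. Then there are $k\geq0$ and $\nu_1,\dots,\nu_k\in C_c^\infty(O)$ such that the Fredholm operator
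\begin{equation}\label{eq:onto}
C(D)\times\R^k\to C(D),\qquad(\phi,a)\mapsto\phi-G[V\phi]-\sum_{j=1}^ka_j\,G[m_{\nu_j}],
\end{equation}
is surjective.
\end{lemma}

\begin{proof}
The operator $\phi\mapsto\phi-G[V\phi]$ is a compact perturbation of the identity of $C(D)$. Its kernel is isomorphic, by restriction, to $\mathcal N:=\{\psi\in C(\R^3):\psi=G[V\psi]\}$. Let $\psi_1,\dots,\psi_k$ be a basis of $\mathcal N$. The functionals $h\mapsto\int V\psi_ih$ are linearly independent, and they vanish on the range because $G$ is symmetric. So the range is their common kernel. Since $\int V\psi_i\,G[m_\nu]=\int\psi_im_\nu$, it suffices to show that the map $\nu\mapsto(\int\psi_im_\nu)_i$ from $C_c^\infty(O)$ to $\R^k$ is onto.

If it is not, some $\psi\in\mathcal N\setminus\{0\}$ satisfies $\int_a^b\psi(s,y)\dd s=0$ for all $(a,b,y)\in O$. Differentiating in $b$, we see that $\psi$ vanishes on a nonempty open set. As $|\Delta\psi|\leq C|\psi|$ in $\R^3$, the unique continuation principle \cite{jk} gives $\psi\equiv0$, a contradiction.
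\end{proof}

\subsection{Chains of point masses}

Set $\Gamma(z):=\frac{z}{4\pi|z|^3}$, so that a unit mass at $z$ produces the field $\Gamma(z-x)$ at $x$. The next lemma expresses the stiffness of a long chain. It is proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:chain}
Given $C_0>0$, there are $n_0$ and $C$ with the following property. Let $e\in\R^3$ be a unit vector and let $n\geq n_0$. To each family $f=(f_i)_{|i|\leq n}$ of vectors with $|f_i|\leq C_0/n$ one can assign points $z_i\in\R^3$, $i\in\Z$, depending continuously on $f$, such that
\[
z_0=0,\qquad|z_{i+1}-z_i-e|\leq\frac{C}{\log n}\quad\text{for all }i\in\Z,
\]
and
\begin{equation}\label{eq:chain}
\sum_{0<|j-i|\leq2n}\Gamma(z_j-z_i)=-f_i\qquad\text{for }|i|\leq n.
\end{equation}
\end{lemma}

\section{The soft range: replacing beams by stars}\label{sec:step}

Each stage of the construction consists of finitely many stars that are at rest in the field created by themselves and by some beams.

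\begin{definition}
A \emph{$(t,t')$-configuration} $(\rho,m)$ consists of
\begin{itemize}
\item a finite, possibly empty, family of pairwise disjoint closed balls $B_i\subset K_{t'}$, with union $D$, and real constants $c_i$,
\item a continuous function $\rho$ on $\R^3$ that vanishes outside $D$,
\item a nonempty finite sum $m$ of $(t,t')$-admissible beams with $D\cap\supp m=\emptyset$,
\end{itemize}
such that $U:=G[\rho+m]$ satisfies, for every $i$,
\begin{equation}\label{eq:conf}
\rho=(U-c_i)_+^p\ \text{ in }B_i,\qquad\max_{\partial B_i}U<c_i<\max_{B_i}U.
\end{equation}
\end{definition}

The aim of this section is to prove the following result.

\begin{proposition}\label{prop:step}
Let $(\rho,m)$ be a $(t,t')$-configuration and let $\eta>0$. There exist $t''\geq t'+1$ and a $(t',t'')$-configuration $(\widetilde\rho,\widetilde m)$, with potential $\widetilde U$, such that:
\begin{itemize}
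\item[$(i)$] its balls and constants are those of $(\rho,m)$ and at least one more, and the new balls do not meet $K_t$;
\item[$(ii)$] $|\widetilde U-U|<\eta$ in $D$ and $\int_D|\widetilde\rho-\rho|<\eta$;
\item[$(iii)$] $\|\one_{\R^3\setminus D}\,\widetilde\rho-m\|_*<\eta$ and $\int\widetilde m<\eta$.
\end{itemize}
\end{proposition}

We may assume that $\eta$ is so small that the inequalities in \eqref{eq:conf} hold for every $v\in C(D)$ with $|v-U|<\eta$. We fix a compact neighborhood $S$ of $\supp m$ that does not meet $D\cup K_t$, and a number $t''\geq t'+1$ with $S\subset K_{t''}$.

\subsection{Keeping the old stars at rest}

For $v\in C(D)$ set $F(v):=\sum_i\one_{B_i}(v-c_i)_+^p$. We first show that a distant beam can compensate any small change of the potential in $D$.

\begin{lemma}\label{lem:old}
There are a sum of beams $\widehat m$ with the same segments as $m$ and with $\int|\widehat m-m|<\eta/2$, a number $\eta_0>0$, and maps $h\mapsto v_h\in C(D)$ and $h\mapsto m^*_h$, defined for $\|h\|_{C(D)}\leq\eta_0$ and continuous in the uniform norm, such that:
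\begin{itemize}
\item[$(i)$] $v_h=G[F(v_h)+\widehat m+m_h^*]+h$ in $D$;
\item[$(ii)$] $|v_h-U|<\eta$ in $D$ and $\int|F(v_h)-\rho|<\eta$;
\item[$(iii)$] $m^*_h$ is a $(t',t'')$-admissible beam, supported in a fixed compact subset of $\R^3\setminus K_{t''}$, with $m_h^*\leq1$ and $\int m_h^*<\eta/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m_\nu$ be one of the beams in $m$, and set $O:=\{\nu>0\}$. In the same frame, let $O^*$ be a nonempty open set of $(t',t'')$-admissible segments that do not meet $K_{t''}$. Apply Lemma~\ref{lem:controls} with $V:=\sum_i\one_{B_i}\,p(U-c_i)_+^{p-1}$ to each of these sets. This gives functions $\nu_j\in C_c^\infty(O)$ and $\nu_j^*\in C_c^\infty(O^*)$. Choose $\nu^*\in C_c^\infty(O^*)$, nonnegative, nontrivial, and equal to $1$ on the supports of the $\nu_j^*$.

The map
\[
(v,a)\mapsto v-G\Big[F(v)+m+\sum_ja_jm_{\nu_j}\Big]\in C(D)
\]
is of class $C^1$ and vanishes at $(U,0)$. Its derivative there is \eqref{eq:onto}, which is onto and has a finite dimensional kernel. By the implicit function theorem, the map has a continuous local right inverse. Hence, for small $\tau>0$, there are $v^\tau$ and $a^\tau$, with $(v^\tau,a^\tau)\to(U,0)$ as $\tau\to0$, such that
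\[
v^\tau=G\big[F(v^\tau)+\widehat m+\tau m_{\nu^*}\big]\ \text{ in }D,\qquad\widehat m:=m+\sum_ja_j^\tau m_{\nu_j}.
\]
For small $\tau$, the function $\nu+\sum_ja^\tau_j\nu_j$ is positive in $O$ and zero elsewhere, so $\widehat m$ has the required properties. Also, $v^\tau$ and $\tau m_{\nu^*}$ satisfy $(ii)$ and $(iii)$ with strict inequalities.

Since surjectivity is an open condition, we may fix $\tau$ so small that the derivative at $(v^\tau,0)$ of
\[
(v,a)\mapsto v-G\Big[F(v)+\widehat m+\tau m_{\nu^*}+\sum_ja_jm_{\nu_j^*}\Big]
\]
is onto. Let $h\mapsto(v_h,a(h))$ be a continuous local right inverse of this map that sends $0$ to $(v^\tau,0)$, and set $m^*_h:=\tau m_{\nu^*}+\sum_ja_j(h)m_{\nu_j^*}$. If $\eta_0$ is small, then $\tau\nu^*+\sum_ja_j(h)\nu_j^*\geq\frac\tau2\nu^*$, and $(i)$--$(iii)$ hold.
\end{proof}

If $D=\emptyset$, the lemma simply amounts to taking $\widehat m=m$ and one light, distant beam.

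\subsection{The Ansatz for the new stars}

The measure $\widehat m$ is an average of length measures, with respect to a finite measure on segments under which the height has no atoms. Approximating the latter by empirical measures, we find $q>0$ and segments $\sigma_1,\dots,\sigma_J$ of $m$, \emph{with pairwise different heights}, for which
\[
\lambda:=q\,(\lambda_{\sigma_1}+\dots+\lambda_{\sigma_J})
\]
is as close to $\widehat m$ in the norm $\|\cdot\|_*$ as we wish. As $S$ and $D$ are disjoint compact sets,
\begin{equation}\label{eq:far}
\|G[\mu]\|_{C(D)}\leq C\|\mu\|_*\qquad\text{if }\supp\mu\subset S.
\end{equation}
So we may fix $\lambda$ with
\begin{equation}\label{eq:lambda}
\|\lambda-\widehat m\|_*<\frac\eta4,\qquad\|G[\lambda-\widehat m]\|_{C(D)}<\frac{\eta_0}2.
\end{equation}

Let $\sigma_l$ have midpoint $o_l$, unit direction $e_l$ and length $2b_l$. For a small parameter $d>0$, set $n_l:=\lfloor b_l/d\rfloor$. There will be one new star for each index $\alpha=(l,i)$ with $1\leq l\leq J$ and $|i|\leq n_l$. Its scale $R$ and amplitude $A$ are those of a Lane--Emden star of mass $qd$, namely,
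\[
M_*R^{\frac{p-3}{p-1}}=qd,\qquad A:=R^{-\frac2{p-1}}.
\]
Set $\kappa:=\frac{5-p}{2(p-3)}$, which is positive because $3<p<5$. Then $R\asymp d^{2+2\kappa}$, and we define
\begin{equation}\label{eq:para}
r:=d^{2+\kappa},\qquad\theta:=\frac RA\asymp d^{3+4\kappa},\qquad\delta:=\theta\,d^{-5/4}.
\end{equation}
Note that $R\ll r\ll d^2$ and $\delta\ll d$. The unknowns range over the closed convex set
\[
\mathcal X:=\big\{(g_\alpha,\phi_\alpha)_\alpha:\ g_\alpha\in\R^3,\ |g_\alpha|\leq C_1,\ \phi_\alpha\in C(\B),\ \|\phi_\alpha\|_{C(\B)}\leq\delta\big\},
\]
where $C_1$ will be chosen later. In the rest of this section, $c$ and $C$ denote positive constants that \emph{do not depend on $C_1$}, on $d$, or on the point of $\mathcal X$. All statements hold for $d$ below a threshold that may depend on $C_1$, and $o(1)$ tends to zero as $d\to0$, uniformly in $\mathcal X$.

\medskip
\emph{The positions.} For each $l$, apply Lemma~\ref{lem:chain} with $n=n_l$, $e=e_l$ and $f_i=\frac dq\,g_{(l,i)}$. This is possible because $|f_i|\leq C_1b_l/(qn_l)$. Set $x_{(l,i)}:=o_l+dz_i$. Then
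\begin{equation}\label{eq:positions}
x_{(l,i)}=o_l+ide_l+o(1),\qquad x_{(l,j)}-x_{(l,i)}=(j-i)\,d\,(e_l+o(1)).
\end{equation}
By \eqref{eq:chain}, the field that masses $qd$ at the other points of the same chain produce at $x_\alpha$, $\alpha=(l,i)$, is
\begin{equation}\label{eq:own}
\sum_{|j|\leq n_l,\ j\neq i}qd\,\Gamma(x_{(l,j)}-x_\alpha)=-g_\alpha-w_\alpha,\qquad w_\alpha:=\frac qd\sum_{|j|>n_l,\ |j-i|\leq2n_l}\Gamma(z_j-z_i).
\end{equation}
The term $w_\alpha$ is the pull of the part of the chain that has been cut off. It satisfies $|w_\alpha|\leq C\,d^{-1}(n_l+1-|i|)^{-1}$. Call $\alpha$ \emph{terminal} if $b_l-|i|d\leq1$. Then
\begin{equation}\label{eq:w}
|w_\alpha|\leq\frac Cd,\qquad\sum_\alpha|w_\alpha|\leq\frac{C|\log d|}d,\qquad|w_\alpha|\leq C\ \text{ if $\alpha$ is not terminal.}
\end{equation}

\medskip
\emph{The densities.} Set $B_\alpha:=x_\alpha+R\B$. These balls are pairwise disjoint and contained in $S$. Let $\rho_\alpha$ vanish outside $B_\alpha$ and be given by
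\[
\rho_\alpha(x_\alpha+Ry):=A^p\,(W(y)+\phi_\alpha(y)-1)_+^p,\qquad y\in\B.
\]
It differs in $L^1$ by at most $C\delta d$ from a density of mass $qd$ in $B_\alpha$ that is radial about $x_\alpha$. By \eqref{eq:positions}, the sum $\rho^\sharp:=\sum_\alpha\rho_\alpha$ satisfies
\begin{equation}\label{eq:rhosharp}
\|\rho^\sharp-\lambda\|_*=o(1).
\end{equation}

\medskip
\emph{The anchors.} We now supply the missing force $w_\alpha$ to the terminal stars. Fix $L:=2+3(t''+1)$. Fix also nonnegative functions $\nu_0\in C_c^\infty((L,L+1))$ and $\chi_0\in C_c^\infty(\R^2)$ with integral one, where $\chi_0$ is radial and supported in $\{|y|<\frac12\}$.

Let $\alpha=(l,i)$ be terminal. Let $\omega_1,\omega_2$ be orthogonal horizontal unit vectors that make an angle $\frac\pi4$ with $e_l$, and let $\omega_3$ be a vertical unit vector. For each $\omega\in\{\pm\omega_1,\pm\omega_2,\pm\omega_3\}$, take a frame with origin at $x_\alpha+r\omega$ whose $s$-axis has the direction $\omega_2$ if $\omega=\pm\omega_1$, and $\omega_1$ otherwise. The \emph{anchor} $m_{\alpha,\omega}$ is the beam given in this frame by
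\[
\nu(a,b,y)=\nu_0(-a)\,\nu_0(b)\,r^{-2}\chi_0(y/r).
\]
Its segments lie on lines that are parallel, and at distance $o(1)$, to one of the lines associated with $\sigma_l$ in Definition~\ref{def:adm}. Those lines form a compact family and do not meet $K_{t'}$. Hence the anchors are $(t',t'')$-admissible and stay at distance at least $c$ from $D$.

The anchor $m_{\alpha,\omega}$ is even in $s$ and radial in $y$. Its mass per unit length is at most one, and equals one for $|s|\leq L$. Therefore
\begin{equation}\label{eq:anchor}
\nabla G[m_{\alpha,\omega}](x_\alpha)=\beta\omega\ \text{ with }\ \beta\geq\frac cr,\qquad|\nabla G[m_{\alpha,\omega}](s,y)|\leq\frac C{|y|}\ \text{ if }|y|\geq\frac{3r}4,
\end{equation}
where $\beta$ does not depend on $\alpha$ or $\omega$. Define
\[
m_\alpha:=\sum_\omega\frac{(w_\alpha\cdot\omega)_+}\beta\,m_{\alpha,\omega}\ \text{ if $\alpha$ is terminal},\qquad m_\alpha:=0\ \text{ otherwise},\qquad m^\sharp:=\sum_\alpha m_\alpha.
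\]
Then
\begin{equation}\label{eq:pull}
\nabla G[m_\alpha](x_\alpha)=w_\alpha\qquad\text{if $\alpha$ is terminal.}
\end{equation}
By \eqref{eq:w}, the sum of all the coefficients in $m^\sharp$ satisfies
\begin{equation}\label{eq:coeff}
\sum_{\alpha,\omega}\frac{(w_\alpha\cdot\omega)_+}\beta\leq\frac{Cr|\log d|}d=Cd^{1+\kappa}|\log d|.
\end{equation}
In particular, $\int m^\sharp=o(1)$ and $G[m^\sharp]=o(1)$ in $D$.

The distance from the axis of $m_{\alpha,\omega}$ to $B_\alpha$ is at least $\frac{3r}4$, because $R\ll r$. Its distance to every other new ball is at least $\frac d2$. For the balls of the same chain this follows from \eqref{eq:positions} and $\sin\frac\pi4>\frac12$, and for the other ones it holds because the heights are different. Thus $\supp m^\sharp$ meets none of the balls.

\medskip
\emph{The total potential.} By \eqref{eq:far}, \eqref{eq:lambda}, \eqref{eq:rhosharp} and \eqref{eq:coeff}, the function
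\[
h:=G[\rho^\sharp+m^\sharp-\widehat m]\big|_D
\]
satisfies $\|h\|_{C(D)}\leq\eta_0$. Using Lemma~\ref{lem:old}, we set
\[
\widetilde\rho:=F(v_h)+\rho^\sharp,\qquad\widetilde m:=m_h^*+m^\sharp,\qquad\widetilde U:=G[\widetilde\rho+\widetilde m].
\]
All of these objects depend continuously on the point of $\mathcal X$. Lemma~\ref{lem:old}$(i)$ says that
\begin{equation}\label{eq:oldsolved}
\widetilde U=v_h\quad\text{in }D,
\end{equation}
so the old stars are at rest for every choice of the unknowns.

\subsection{Solving for the errors and the positions}

Let $V_\alpha:=\widetilde U-G[\rho_\alpha]$ be the external potential acting on the star $\alpha$. It is harmonic near $B_\alpha$.

\begin{lemma}\label{lem:field}
There is a constant $C_2$, independent of $C_1$, such that, for $d$ small enough and every $\alpha$,
\[
|\nabla V_\alpha|\leq\frac{C_2}d\ \text{ in }B_\alpha\qquad\text{and}\qquad|\nabla V_\alpha(x_\alpha)+g_\alpha|\leq C_2.
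\]
\end{lemma}

\begin{proof}
We go through the sources of $V_\alpha$.

The density $F(v_h)+m^*_h$ is bounded by $C$ and supported in a fixed compact set, so its field is at most $C$.

The stars of the other chains have total mass at most $C$. They lie at distance at least $c$ from $B_\alpha$, since the heights are different. So their field in $B_\alpha$ is at most $C$.

By \eqref{eq:anchor} and \eqref{eq:coeff}, the field of $m^\sharp-m_\alpha$ in $B_\alpha$ is at most $Cd^{\kappa}|\log d|=o(1)$.

The field of $m_\alpha$ in $B_\alpha$ is at most $C|w_\alpha|\leq C/d$. At $x_\alpha$ it equals $w_\alpha$ if $\alpha$ is terminal, by \eqref{eq:pull}, and it vanishes otherwise.

The field in $B_\alpha$ of the other stars of the same chain is at most $C\sum_{k\geq1}d\,(kd)^{-2}\leq C/d$. A radial density acts outside its support as a point mass. So, by \eqref{eq:own}, the value of this field at $x_\alpha$ is $-g_\alpha-w_\alpha+O(\delta/d)$.

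We add these contributions. The term $w_\alpha$ cancels if $\alpha$ is terminal, and it is bounded by $C$ if it is not, by \eqref{eq:w}. This gives both estimates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Fix $C_1:=C_2+1$. For $y\in\B$ define
\begin{equation}\label{eq:k}
k_\alpha(y):=\frac{\widetilde U(x_\alpha+Ry)-V_\alpha(x_\alpha)}A-W(y)-G\big[p(W-1)_+^{p-1}\phi_\alpha\big](y).
\end{equation}
Since $A^pR^2=A$, we have $k_\alpha=G[N_\alpha]+E_\alpha$, where
\begin{align*}
N_\alpha&:=\one_\B\big[(W+\phi_\alpha-1)_+^p-(W-1)_+^p-p(W-1)_+^{p-1}\phi_\alpha\big],\\
E_\alpha(y)&:=A^{-1}\big(V_\alpha(x_\alpha+Ry)-V_\alpha(x_\alpha)\big).
\end{align*}
Here $|N_\alpha|\leq C\delta^2$. The function $E_\alpha$ is harmonic, $E_\alpha(0)=0$, and $\nabla E_\alpha(y)=\theta\,\nabla V_\alpha(x_\alpha+Ry)$. From Lemma~\ref{lem:field}, \eqref{eq:mean} and \eqref{eq:para} we obtain
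\[
\|k_\alpha\|_{C^1(\B)}\leq C\Big(\delta^2+\frac\theta d\Big)=o(\delta),\qquad|g_\alpha+\theta^{-1}\Pi k_\alpha|\leq C_2+\frac{C\delta^2}\theta=C_2+o(1),
\]
because $\delta^2/\theta=\theta d^{-5/2}\leq Cd^{1/2}$. Consequently, for $d$ small enough,
\[
(g_\alpha,\phi_\alpha)_\alpha\mapsto\big(g_\alpha+\theta^{-1}\Pi k_\alpha,\ \mathscr Rk_\alpha\big)_\alpha
\]
is a continuous map from $\mathcal X$ into itself. Its image is relatively compact, since the $k_\alpha$ are bounded in $C^1(\B)$. By Schauder's theorem it has a fixed point.

At the fixed point, $\Pi k_\alpha=0$ and $\phi_\alpha=\mathscr Rk_\alpha$. Lemma~\ref{lem:star} gives $\mathscr L\phi_\alpha=k_\alpha$. In view of \eqref{eq:k}, this means that
\[
\widetilde U(x_\alpha+Ry)-c_\alpha=A\,(W(y)+\phi_\alpha(y)-1)\ \text{ in }\B,\qquad\text{where }c_\alpha:=V_\alpha(x_\alpha)+A.
\]
Hence $\rho_\alpha=(\widetilde U-c_\alpha)_+^p$ in $B_\alpha$. The inequalities in \eqref{eq:conf} hold for $B_\alpha$, because $W=\frac12$ on $\partial\B$ and $W(0)>1$. For the old balls, \eqref{eq:conf} follows from \eqref{eq:oldsolved} and Lemma~\ref{lem:old}$(ii)$. All balls lie in $K_{t''}$, and $\widetilde m$ is a nonempty sum of $(t',t'')$-admissible beams that meets none of them. So $(\widetilde\rho,\widetilde m)$ is a $(t',t'')$-configuration.

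Statement $(i)$ holds because $B_\alpha\subset S$, and $(ii)$ is Lemma~\ref{lem:old}$(ii)$. Statement $(iii)$ follows, for small $d$, from Lemma~\ref{lem:old}, \eqref{eq:lambda}, \eqref{eq:rhosharp} and \eqref{eq:coeff}.
\end{proof}

\section{The soft range: existence of nonspherical solutions}\label{sec:existence}

We now iterate Proposition~\ref{prop:step}.

\begin{proposition}\label{prop:limit}
Let $(\rho^0,m^0)$ be a $(t_0,t_1)$-configuration and let $D^0$ be the union of its balls. For every $\eps>0$, problem \eqref{eq:problem} has a cluster solution $\rho$ such that
\[
\int_{D^0}|\rho-\rho^0|<\eps\qquad\text{and}\qquad\|\one_{\R^3\setminus D^0}\,\rho-m^0\|_*<\eps.
\]
\end{proposition}

\begin{proof}
We define $(t_k,t_{k+1})$-configurations $(\rho^k,m^k)$, with potentials $U^k$, by applying Proposition~\ref{prop:step} to $(\rho^k,m^k)$ with $\eta=\eta_k$. We take $\eta_0<\eps/8$ and $\eta_{k+1}\leq\eta_k/2$. We also take $\eta_k$ so small that the inequalities in \eqref{eq:conf} hold for $U^k$, in each of its balls, with a margin larger than $3\eta_k$. Note that $t_k\to\infty$.

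The balls added to the $k$-th configuration do not meet $K_{t_k}$. So the family of all balls $B_i$ is infinite, pairwise disjoint and locally finite. On each ball of the $k$-th configuration, the potentials converge uniformly to a limit that differs from $U^k$ by at most $2\eta_k$. Hence $\rho^k$ converges locally uniformly in $\R^3$ to a function $\rho$.

For $k\geq1$ we have
\[
\int|\rho^{k+1}-\rho^k|\leq2\eta_k+\int m^k\leq2\eta_k+\eta_{k-1}.
\]
Thus $\rho^k\to\rho$ in $L^1(\R^3)$, and $\int|\rho-\rho^1|\leq4\eta_0$. Together with Proposition~\ref{prop:step} for $k=0$, this gives the two estimates.

Convergence in $L^1$ and locally uniform convergence imply that $G[\rho^k]\to U:=G[\rho]$ pointwise. Also $G[m^k]\to0$ pointwise, because $m^k$ vanishes in $K_{t_k}$ and $\int m^k\to0$. Therefore $\rho$ and $U$ satisfy \eqref{eq:conf} in every $B_i$, and $\rho=0$ outside the balls. In particular, $\rho$ is nontrivial in $B_i$ and vanishes near $\partial B_i$. Since $p>3$, elliptic regularity gives $U\in C^3$ and $\rho\in C^3$. Finally,
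\[
P(\rho)=\frac1{p+1}(U-c_i)_+^{p+1}\quad\text{in }B_i,
\]
and so $\nabla P(\rho)=\rho\nabla U$ in $\R^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
In the norm $\|\cdot\|_*$, the measure $\mu$ is a limit of finite sums of positive point masses, and a positive point mass is a limit of beams with shrinking support. Any nonempty finite sum of beams $m^0$, together with the empty family of balls, is a $(-2,-1)$-configuration, because $K_{-2}=K_{-1}=\emptyset$. So Proposition~\ref{prop:limit} yields cluster solutions $\rho_j$ with $\|\rho_j-\mu\|_*\to0$. In particular, $\int\rho_j\to\mu(\R^3)$. Since $p\neq3$, the scaling \eqref{eq:scaling} with suitable factors $R_j\to1$ gives clusters of mass exactly $\mu(\R^3)$, which still converge weakly to $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\mu$ consist of four different positive masses, with sum $M$, placed at affinely independent points. Only the identity preserves $\mu$. Take solutions $\rho_j$ of mass $M$ that converge weakly to $\mu$, and let $H_j$ be the group of isometries preserving $\rho_j$. Any sequence $h_j\in H_j$ is bounded, because the measures $\rho_j$ are tight, and its limit points preserve $\mu$. So $H_j$ is contained in any given neighborhood of the identity for large $j$. As a Lie group has no small subgroups, $H_j$ is trivial for large $j$.
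\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By translation and scaling, it suffices to approximate $\rho_*$. Let $m$ be the sum of a $(2r_0,2r_0+1)$-admissible beam and its reflection through the origin. The operator $\mathscr L$ is a compact perturbation of the identity on the even functions in $C(\B)$. By Lemma~\ref{lem:star} it is injective there, hence invertible. The implicit function theorem gives, for small $\tau>0$, even solutions of
\[
v_\tau=G\big[\one_\B(v_\tau-1)_+^p+\tau m\big]\quad\text{in }\B,
\]
with $v_\tau\to W$ uniformly as $\tau\to0$. Then $(\one_\B(v_\tau-1)_+^p,\tau m)$ is a $(2r_0,2r_0+1)$-configuration with the single ball $\B$. Proposition~\ref{prop:limit} provides a cluster solution $\rho$ with
\[
\int|\rho-\rho_*|\leq\int_\B\big|(v_\tau-1)_+^p-\rho_*\big|+\tau\int m+2\eps,
\]
and the right-hand side can be made arbitrarily small.
\end{proof}

\section{The stiff range: spherical symmetry}\label{sec:rigid}

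In this section $0<p<5$. We use the following case of \cite[Theorem 2.2]{chvy}. The moment condition assumed there is automatic here, because the Newtonian kernel of $\R^3$ is bounded at infinity.

\begin{theorem}[Carrillo, Hittmeir, Volzone and Yao]\label{thm:chvy}
Let $\gamma>1$ and let $\rho\in L^1(\R^3)\cap L^\infty(\R^3)$ be nonnegative. If $\rho^\gamma\in H^1_{\mathrm{loc}}(\R^3)$ and $\nabla P(\rho)=\rho\nabla G[\rho]$ in the sense of distributions, then $\rho$ is radially nonincreasing up to a translation.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main3}]
By Theorem~\ref{thm:chvy}, it suffices to show that $\rho$ is bounded. Set $u:=\rho^{\gamma-1}$, so that $\rho=u^p$. On each component $\Omega$ of $\{\rho>0\}$, the equation gives $u=U-c$ for a constant $c$. If $\Omega\neq\R^3$, then $c$ is the value of $U$ on $\partial\Omega$, so $c>0$. If $\Omega=\R^3$, then $c\geq0$ because $\rho$ is integrable. Hence $0\leq u\leq U$ in $\R^3$. Moreover, $u$ is locally Lipschitz, and $-\Delta u=u^p$ weakly in $\{u>0\}$.

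Minkowski's inequality gives $\|u\|_{L^2(B(x,3))}\leq\|U\|_{L^2(B(x,3))}\leq C\int\rho$ for every $x$. We claim that
\begin{equation}\label{eq:uloc}
\sup_{x\in\R^3}\|\rho\|_{L^2(B(x,1))}<\infty.
\end{equation}
If $p\leq1$, this follows from $\rho\leq1+u$.

Let $p>1$. Then $u^{p-1}\in L^s(\R^3)$ for some $s\geq\frac32$. Indeed, we may take $s=\frac p{p-1}$ if $\gamma\geq\frac43$, and $s=\frac{p+1}{p-1}$ if $\int\rho^\gamma<\infty$. Therefore
\begin{equation}\label{eq:small}
\|u^{p-1}\|_{L^{3/2}(B(x,3))}\to0\qquad\text{as }|x|\to\infty.
\end{equation}
Let $\chi\in C_c^\infty(B(x,3))$ and $k\in\{1,3\}$. We test the equation with $\chi^2(u^{2k-1}-\tau)_+$ and let $\tau\downarrow0$. With Sobolev's inequality, this gives
\[
\|\chi u^k\|_{L^6}^2\leq C\int|\nabla(\chi u^k)|^2\leq C\int u^{p-1}(\chi u^k)^2+C\int|\nabla\chi|^2u^{2k}.
\]
For large $|x|$, the first term on the right can be absorbed, by H\"older's inequality and \eqref{eq:small}. Taking $k=1$ and then $k=3$, we get uniform bounds for $u$ in $L^6(B(x,2))$ and in $L^{18}(B(x,1))$. Since $2p<18$ and $\rho$ is continuous, \eqref{eq:uloc} follows.

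Finally, $U(x)\leq C\|\rho\|_{L^2(B(x,1))}+C\int\rho$. So $U$ is bounded, and so is $\rho\leq U^p$.
\end{proof}

\appendix

\section{A nondegeneracy result}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
Set $V:=p(W-1)_+^{p-1}$. The functions $\partial_jW$ belong to the kernel of $\mathscr L$. Conversely, an element of the kernel extends, as $G[V\phi]$, to a solution $\phi$ of $-\Delta\phi=V\phi$ in $\R^3$ that tends to zero at infinity. Let $\phi_\ell(\varrho)$, $\varrho=|y|$, be its coefficient along a spherical harmonic of degree $\ell$. It solves an ordinary differential equation whose solutions that are regular at the origin form a one dimensional space.

For $\ell=0$, this space is spanned by $\frac2{p-1}(W-1)+\varrho W'$, which tends to $-\frac2{p-1}$ at infinity. Hence $\phi_0=0$. For $\ell=1$, it is spanned by $W'$, which is negative in $(0,\infty)$. For $\ell\geq2$, the quotient $v:=\phi_\ell/W'$ satisfies
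\[
\big(\varrho^2(W')^2v'\big)'=\big(\ell(\ell+1)-2\big)(W')^2v,
\]
and it is $O(\varrho^{\ell-1})$ at the origin and $O(\varrho^{1-\ell})$ at infinity. By the maximum principle, $v=0$. This identifies the kernel.

As $\mathscr L$ is a compact perturbation of the identity, its range is closed and has codimension three. From $\nabla\rho_*=V\nabla W$, $G[\nabla\rho_*]=\nabla W$ and the symmetry of $G$, we get $\Pi\mathscr L=0$. By \eqref{eq:mean}, $\Pi$ is onto. So the range of $\mathscr L$ is $\ker\Pi$, and $\mathscr L$ is an isomorphism from a closed complement of its kernel onto $\ker\Pi$. We take for $\mathscr R$ the inverse of this isomorphism, composed with a bounded projection onto $\ker\Pi$.
\end{proof}

\section{A chain under tension}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Let $\mathcal A$ be the Banach space of sequences $\zeta:\Z\to\R^3$ of the form $\zeta_j=\int_{-\pi}^\pi\mathrm e^{\mathrm ij\xi}\,\widehat\zeta(\xi)\dd\xi$, with norm $\|\zeta\|:=\int_{-\pi}^\pi|\widehat\zeta|<\infty$. Note that $\sup_j|\zeta_j|\leq\|\zeta\|$. We look for points with $z_0=0$ and $z_{j+1}-z_j=e+\zeta_j$, where $\zeta$ is small in $\mathcal A$. The constants below depend only on $C_0$.

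\medskip
\emph{\underline{The tension:}} Define
\[
\tau_i:=\sum_{k=1}^{2n}\ \sum_{j=i-k+1}^i\Gamma(z_{j+k}-z_j).
\]
Since $\Gamma$ is odd, the left-hand side of \eqref{eq:chain} equals $\tau_i-\tau_{i-1}$. Consider the averages
\[
(S_k\zeta)_j:=\frac{\zeta_j+\dots+\zeta_{j+k-1}}k,\qquad(S_k^*\zeta)_j:=\frac{\zeta_{j-k+1}+\dots+\zeta_j}k.
\]
Then $z_{j+k}-z_j=k\,(e+(S_k\zeta)_j)$, and the homogeneity of $\Gamma$ gives
\[
\tau=\sum_{k=1}^{2n}\frac1k\,S_k^*\,\Gamma(e+S_k\zeta).
\]
Write $\Gamma(e+v)=\Gamma(e)+Hv+\Psi(v)$. The matrix $H=\frac1{4\pi}(I-3e\otimes e)$ is invertible. Near the origin, $\Psi(v)=\sum_{\ell\geq2}\Psi_\ell(v,\dots,v)$, where $\Psi_\ell$ is $\ell$-linear on $\mathbb C^3$ with norm at most $C^\ell$.

Extend $f$ to $\Z$ by setting $f_{i+2n+1}:=-f_i$ for $|i|\leq n$, and by zero elsewhere. Set $T_i:=-\sum_{j\leq i}f_j$. Then \eqref{eq:chain} holds if $\tau-T$ is a constant sequence. So it suffices to solve
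\begin{equation}\label{eq:fixed}
H\Lambda\zeta+\mathscr N(\zeta)=T,\qquad\Lambda:=\sum_{k=1}^{2n}\frac1kS_k^*S_k,\qquad\mathscr N(\zeta):=\sum_{k=1}^{2n}\frac1kS_k^*\Psi(S_k\zeta).
\end{equation}

\medskip
\emph{\underline{The linear part:}} The operators $S_k$ and $S_k^*$ are Fourier multipliers with conjugate symbols of modulus $s_k(\xi):=\frac{|\sin(k\xi/2)|}{k|\sin(\xi/2)|}$. For $|\xi|\leq\pi$ we have $s_1=1$ and $s_k\leq\min\{1,\frac\pi{k|\xi|}\}$, and $s_k\geq\frac12$ if $k|\xi|\leq1$. Setting $\mathfrak l(\xi):=1+\log_+\min\{n,1/|\xi|\}$, we obtain
\begin{equation}\label{eq:symbol}
\Lambda(\xi)=\sum_{k=1}^{2n}\frac{s_k(\xi)^2}k\geq c\,\mathfrak l(\xi),\qquad\sum_{k=1}^{2n}\frac{s_k(\xi)}k\leq C\,\mathfrak l(\xi).
\end{equation}
In particular, $\Lambda$ is invertible on $\mathcal A$.

\medskip
\emph{\underline{The load:}} The sequence $T$ has finite support, $\sum_i|T_i|\leq Cn$, and $\sum_i|T_i-T_{i-1}|^2\leq C/n$. Hence $|\widehat T|\leq Cn$ and, by Parseval's identity, $\int\xi^2|\widehat T|^2\leq C/n$. The Cauchy--Schwarz inequality yields
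\[
\int_{a<|\xi|<\pi}|\widehat T|\leq\frac C{\sqrt{na}}\qquad\text{for }0<a<\pi.
\]
Taking $a=1/n$ gives $\|T\|\leq C$. Taking $a=n^{-1/2}$ and using \eqref{eq:symbol}, we conclude that
\begin{equation}\label{eq:load}
\|\Lambda^{-1}T\|\leq\frac{C\|T\|}{\log n}+\frac C{n^{1/4}}\leq\frac C{\log n}.
\end{equation}

\medskip
\emph{\underline{The nonlinear part:}} Let $\zeta,\zeta'$ be small in $\mathcal A$, and set $u:=|\widehat\zeta|+|\widehat{\zeta'}|$. Since $s_k\leq1$, the Fourier transform of $\Psi(S_k\zeta)-\Psi(S_k\zeta')$ is bounded pointwise by the function
\[
\sum_{\ell\geq2}\ell\,C^\ell\,u^{*(\ell-1)}*|\widehat\zeta-\widehat{\zeta'}|,
\]
where convolutions are taken on the circle. This bound does not depend on $k$. By \eqref{eq:symbol}, $\Lambda(\xi)^{-1}\sum_ks_k(\xi)/k\leq C$. Therefore
\begin{equation}\label{eq:lip}
\big\|\Lambda^{-1}\big(\mathscr N(\zeta)-\mathscr N(\zeta')\big)\big\|\leq C\,(\|\zeta\|+\|\zeta'\|)\,\|\zeta-\zeta'\|,
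\end{equation}
uniformly in $n$.

By \eqref{eq:load} and \eqref{eq:lip}, for large $n$ the map $\zeta\mapsto H^{-1}\Lambda^{-1}(T-\mathscr N(\zeta))$ is a contraction of a closed ball of radius $C/\log n$ about the origin of $\mathcal A$, uniformly in $f$. Its fixed point solves \eqref{eq:fixed} and depends continuously on $f$.
\end{proof}

\end{document}
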